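\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Res}{\mathrm{Res}}

\title[Rational acyclicity of the dynamical moduli space]
{A short proof that the dynamical moduli space of rational maps is rationally acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Filom and Nariman proved that the moduli space of rational maps of degree
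$d\geq2$ up to M\"obius conjugacy is rationally acyclic. We give a short proof that treats
all degrees at once and uses no earlier result on the topology of spaces of rational maps.
We also show that this moduli space is always simply connected, which corrects their
computation of its fundamental group in odd degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Two rational maps of the Riemann sphere have the same dynamics when they differ by a
M\"obius change of coordinate. If $\Rat_d$ denotes the space of rational maps of degree
$d$, the resulting equivalence classes $\langle f\rangle$ form the dynamical moduli space
\[
\M_d=\Rat_d\big/\mathrm{PSL}_2(\C),\qquad \alpha\cdot f=\alpha\circ f\circ\alpha^{-1}.
\]
The topology of $\Rat_d$ has been much studied since the work of Segal \cite{Segal}. As for
the quotient, Milnor \cite{Milnor} showed that $\M_2\cong\C^2$, and Silverman
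\cite{Silverman} constructed $\M_d$ as an affine scheme. The purpose of this paper is to
simplify the proof of the main theorem of Bergeron, Filom and Nariman
\cite[Theorem 1.1]{BFN}:

\begin{theorem}\label{main1}
For every $d\geq2$, the space $\M_d$ has the rational homology of a point.
\end{theorem}

The same setup gives the fundamental group with little extra work:

\begin{theorem}\label{main2}
For every $d\geq2$, the space $\M_d$ is simply connected.
\end{theorem}

For even $d$ this is \cite[Theorem 1.2]{BFN}. For odd $d$ that theorem asserts that
$\pi_1(\M_d)\cong\Z/2\Z$; we locate the error in Remark \ref{correction}. By the rational
Hurewicz theorem, the two results show that all homotopy groups of $\M_d$ are torsion,
whatever the parity of $d$. The remaining theorems stated in the introduction of
\cite{BFN}, on non-contractibility and on the homotopy groups of $\Rat_d$, are not
revisited here.

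The only earlier proof of Theorem \ref{main1} that we know is the one in \cite{BFN}. It has
three steps.
\begin{enumerate}
\item The Betti numbers of $\Rat_d$ are deduced from its fundamental group and from the
Betti numbers of the space of based maps, which are quoted from Farb and Wolfson \cite{FW}.
\item An orbit map $\mathrm{PSL}_2(\C)\to\Rat_d$ is shown to be non-zero on $H_3(-;\Q)$
\cite[Lemma 3.1]{BFN}. This is the bulk of the proof. It uses the groups $\pi_2(\Rat_d)$
and $\pi_3(\Rat_d)$, known from \cite{Segal,GKMY}, the Hurewicz theorem on the universal
cover, a Hopf invariant computation, and a separate argument for $d=2,3$.
\item The orbifold Leray--Hirsch theorem of Peters and Steenbrink \cite{PS} is applied. A
variant \cite[Remark 3.4]{BFN} uses the Borel construction here, but keeps the first two
steps.
\end{enumerate}

Two observations shorten this. First, step (2) can be omitted. We write $\M_d$ as a
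quotient $V_d/\mathrm{GL}_2(\C)$. Whatever the differentials in the Leray spectral sequence
may be, the highest non-zero group $H^n(\M_d;\Q)$ reappears as $H^{n+4}(V_d;\Q)$. It is
therefore enough to know that $V_d$ has no rational cohomology above degree four. Second,
this vanishing has a direct proof, which replaces step (1): marking a common root turns the
space of pairs of monic polynomials with a common root into an affine space, and does not
change its compactly supported rational cohomology. Apart from textbook algebraic topology,
the only result we quote is the slice theorem for proper actions.

The paper is arranged as follows. We prove the vanishing statement in \S\ref{parameter} and
describe the quotient map in \S\ref{moduli}. Theorem \ref{main1} is proved in
\S\ref{homology} and Theorem \ref{main2} in \S\ref{fundamental}.

\section{Background on the parameter and moduli spaces}\label{background}

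We fix $d\geq2$. From now on, homology and cohomology have rational coefficients, and
$H^*_c$ denotes cohomology with compact supports.

\subsection{The parameter spaces \texorpdfstring{$V_d$ and $\Rat_d^*$}{Vd and Ratd*}}
\label{parameter}

Let $V_d$ be the space of maps $F=(P,Q):\C^2\to\C^2$ such that $P$ and $Q$ are homogeneous
polynomials of degree $d$ and $F^{-1}(0)=\{0\}$. It is the complement of the resultant
hypersurface $\{\Res=0\}$ in $\C^{2d+2}$, hence a connected manifold. Sending $F$ to
$P(z,1)/Q(z,1)$ identifies $V_d/\C^*$ with $\Rat_d$.

Let $\Pol_n\cong\C^n$ be the space of monic polynomials of degree $n\geq0$, and let
$\Rat_n^*\subset\Pol_n^2$ be the set of coprime pairs. In particular, $\Rat_0^*$ is a
point. Homogenization identifies $\Rat_d^*$ with $\{F\in V_d\mid F(1,0)=(1,1)\}$. The group
$\mathbb{R}_{>0}\cdot\mathrm{SU}_2$ acts simply transitively on $\C^2-\{0\}$, so
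$(A,F)\mapsto A\circ F$ is a homeomorphism
$(\mathbb{R}_{>0}\cdot\mathrm{SU}_2)\times\Rat_d^*\to V_d$. Thus
\begin{equation}\label{product}
V_d\simeq S^3\times\Rat_d^*.
\end{equation}

\begin{proposition}\label{vanishing}
The space $\Rat_d^*$ has the rational homology of a circle. Consequently, $H^i(V_d)=0$ for
$i>4$.
\end{proposition}

\begin{proof}
Let $Z_{n,k}\subset\Pol_n^2$ be the set of pairs whose greatest common divisor has degree
at least $k$, and put $S_{n,k}=Z_{n,k}-Z_{n,k+1}$. For $0\leq k\leq n$ the map
\[
\Pol_k\times\Pol_{n-k}^2\to\Pol_n^2,\qquad(h,p,q)\mapsto(hp,hq)
\]
is proper, because a set of monic polynomials of a given degree is bounded exactly when
their roots are. So its image $Z_{n,k}$ is closed, and over $S_{n,k}$, where it is
bijective, it is a homeomorphism
\begin{equation}\label{stratum}
\Pol_k\times\Rat^*_{n-k}\cong S_{n,k}.
\end{equation}

We claim that the map which marks one common root,
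\[
\nu:\C^{2d-1}\cong\Pol_1\times\Pol_{d-1}^2\to Z_{d,1},\qquad
(\ell,p,q)\mapsto(\ell p,\ell q),
\]
induces an isomorphism on $H_c^*$. For $1\leq k\leq d$ we have
$\nu^{-1}(S_{d,k})=\Pol_1\times S_{d-1,k-1}$. By \eqref{stratum}, the restriction of $\nu$
over $S_{d,k}$ is
\[
m\times\mathrm{id}:(\Pol_1\times\Pol_{k-1})\times\Rat^*_{d-k}\to\Pol_k\times\Rat^*_{d-k},
\qquad m(\ell,h)=\ell h.
\]
Here $m$ is a proper holomorphic map $\C^k\to\C^k$, and its degree is $k$ because a generic
element of $\Pol_k$ has $k$ monic linear factors. It therefore acts as multiplication by
$k$ on $H_c^*(\C^k)=H_c^{2k}(\C^k)=\Q$. By the K\"unneth formula, $\nu$ induces an
isomorphism on $H^*_c$ over each $S_{d,k}$. Now $\nu^*$ maps the exact sequence
\[
\cdots\to H_c^i(S_{d,k})\to H_c^i(Z_{d,k})\to H_c^i(Z_{d,k+1})\to\cdots
\]
to the corresponding sequence for the preimages. Starting from $Z_{d,d+1}=\emptyset$, the
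five lemma gives an isomorphism over $Z_{d,k}$ for $k=d,\dots,1$. This proves the claim.

Since $\Rat_d^*=\C^{2d}-Z_{d,1}$, Alexander duality gives
\[
\widetilde H_i(\Rat_d^*)\cong H_c^{4d-1-i}(Z_{d,1})\cong H_c^{4d-1-i}(\C^{2d-1}),
\]
which is $\Q$ for $i=1$ and zero otherwise. The statement about $V_d$ follows from
\eqref{product}.
\end{proof}

\begin{remark}
The statement of Proposition \ref{vanishing} is known, and the use of duality together with
a filtration by common factors goes back to Arnold \cite{Arnold} and Segal \cite{Segal}.
Farb and Wolfson \cite[Theorem 1.2(2)]{FW} prove it by a double induction with
stabilization maps. They use the degree of $m$ to evaluate a connecting homomorphism in one
of the base cases. Vassiliev \cite[Theorem 2]{Vassiliev} and Banerjee \cite{Banerjee} use
simplicial resolutions, in which arbitrarily many common roots are marked. The point of the
proof above is that one root suffices. The factor $\Rat^*_{d-k}$ occurs in both the source
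and the target of $\nu$, so nothing needs to be known about it.
\end{remark}

\subsection{The moduli space \texorpdfstring{$\M_d$}{Md}}\label{moduli}

Let $G=\mathrm{GL}_2(\C)$ act on $V_d$ by $A\cdot F=A\circ F\circ A^{-1}$. A scalar matrix
$t$ multiplies $F$ by $t^{1-d}$, and this can be any non-zero number. Hence $V_d/G=\M_d$.
We write $\pi:V_d\to\M_d$ for the quotient map.

The next lemma corresponds to \cite[Lemma 4.3]{BFN}, which is proved there by following
periodic points. We use instead the familiar estimate that underlies the Green function of
a homogeneous map; cf.\ \cite{HP}.

\begin{lemma}\label{proper}
The action of $G$ on $V_d$ is proper and has finite stabilizers.
\end{lemma}

\begin{proof}
Let $K\subset V_d$ be compact. By compactness and homogeneity, there is $C>0$ with
\begin{equation}\label{estimate}
C^{-1}|v|^d\leq|F(v)|\leq C|v|^d\qquad(F\in K,\ v\in\C^2).
\end{equation}
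Suppose that $F$ and $F'=A\cdot F$ both lie in $K$. For a unit vector $v$ with
$|Av|=\|A\|$ we get
\[
C^{-1}\|A\|^d\leq|F'(Av)|=|AF(v)|\leq C\|A\|.
\]
Thus $\|A\|^{d-1}\leq C^2$, and by symmetry $\|A^{-1}\|^{d-1}\leq C^2$. As $d\geq2$, this
confines $A$ to a compact subset of $G$, so the action is proper. In particular, each
stabilizer is a compact affine algebraic variety, hence finite.
\end{proof}

The slice theorem (\cite{Palais}, \cite[Theorem 2.4.1]{DK}) states that, for a smooth
proper action of a Lie group $G$, a point with stabilizer $\Gamma$ has an invariant open
neighborhood equivariantly diffeomorphic to $G\times_\Gamma B$. Here $B$ is an open ball
about $0$ in an orthogonal representation of $\Gamma$, and the given point corresponds to
$[1,0]$. In our case $\Gamma$ is finite. Shrinking the balls, we obtain a basis of open
sets $U\subset\M_d$, which we call \emph{standard}, such that
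\begin{equation}\label{slice}
U\cong B/\Gamma,\qquad\pi^{-1}(U)\cong G\times_\Gamma B.
\end{equation}
Contracting $B$ radially shows that $U$ is contractible and that $\pi^{-1}(U)$ deformation
retracts onto the orbit $G/\Gamma$. In particular, $\pi^{-1}(U)$ is path connected.

The quotient by a proper action is Hausdorff, so $\M_d$ is an orbifold of real dimension
$4d-4$. Its singular cohomology therefore agrees with its sheaf cohomology and vanishes
above this dimension.

\section{The rational homology of \texorpdfstring{$\M_d$}{Md}}\label{homology}

We combine the local computation of \cite[\S2]{PS} with the standard observation that the
upper right corner of a spectral sequence survives.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $U$ be a standard open set. As $\pi^{-1}(U)$ is path connected, the orbit maps
$A\mapsto A\cdot F$ for $F\in\pi^{-1}(U)$ are all homotopic, so they induce the same map
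\[
\theta_U:H^j(\pi^{-1}(U))\to H^j(G).
\]
For $F=[1,0]$, the orbit map is the finite covering $G\to G/\Gamma$ followed by a homotopy
equivalence. Transfer gives $H^j(G/\Gamma)\cong H^j(G)^\Gamma$, and this is all of $H^j(G)$
because translations of the connected group $G$ are homotopic to the identity. Hence
$\theta_U$ is an isomorphism. These isomorphisms commute with restriction to a standard
open set $U'\subset U$, as one sees by taking $F\in\pi^{-1}(U')$. So $R^j\pi_*\Q$ is the
constant sheaf with stalk $H^j(G)$, and the Leray spectral sequence of $\pi$ reads
\[
E_2^{i,j}=H^i(\M_d)\otimes H^j(G)\ \Longrightarrow\ H^{i+j}(V_d).
\]

Let $n$ be the largest integer with $H^n(\M_d)\neq0$. Since $G\simeq S^1\times S^3$, the
$E_2$ page vanishes unless $i\leq n$ and $j\leq4$. No non-zero differential can enter or
leave the corner $(n,4)$, and so
\[
H^{n+4}(V_d)\cong E_2^{n,4}\cong H^n(\M_d)\neq0.
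\]
Proposition \ref{vanishing} forces $n=0$. Since $\M_d$ is connected, the theorem follows.
\end{proof}

\begin{remark}
We now know that the spectral sequence is concentrated in the column $i=0$. Hence every
orbit map $G\to V_d$ is a rational homology equivalence. This is the homogeneous form of
step (2) of the introduction, which thus becomes a consequence of the theorem.
\end{remark}

\begin{remark}
The proof uses nothing about the action beyond Lemma \ref{proper}. It therefore also gives
the rational acyclicity of the quotients $\M_d^{\rm pre}$ and $\M_d^{\rm post}$ of $\Rat_d$
by pre- and post-composition \cite[\S3.3]{BFN}. These are the quotients of $V_d$ by the
actions $F'=F\circ A^{-1}$ and $F'=A\circ F$ of $G$. If $F,F'\in K$, then \eqref{estimate}
gives $\|A\|^d\leq C^2$ in the first case. In the second it gives
$|AF(v)|\leq C^2|F(v)|$, so $\|A\|\leq C^2$ because $F$ is onto. The rest of the proof of
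Lemma \ref{proper} is unchanged.
\end{remark}

\section{The fundamental group of \texorpdfstring{$\M_d$}{Md}}\label{fundamental}

We recall a classical fact. A \emph{meridian} of a hypersurface $D\subset\C^N$ is the
boundary of a disc that meets $D$ exactly once, transversally and at a smooth point. If $D$
is irreducible, then any meridian normally generates $\pi_1(\C^N-D)$. Indeed, any loop in
the complement bounds a disc in $\C^N$ that misses the singular locus of $D$ and is
transverse to the smooth locus, so the loop is a product of conjugates of meridians. Up to
orientation, all meridians are freely homotopic, because the smooth locus is connected.

This applies to $V_d$. The hypersurface $\{\Res=0\}$ is irreducible because it is the image
of a vector space under $(L,P,Q)\mapsto(LP,LQ)$, where $L$, $P$ and $Q$ are forms of
degrees $1$, $d-1$ and $d-1$. We shall contract a meridian in $\M_d$ by means of the maps
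$z+z^{1-d}$ and $z^d$, both of which also appear in \cite[\S4]{BFN}.

\begin{proof}[Proof of Theorem \ref{main2}]
The homomorphism $\pi_1(V_d)\to\pi_1(\M_d)$ is onto. To see this, cut a loop in $\M_d$ into
arcs contained in standard open sets $U_i$. Choose a preimage of each cut point, and join
consecutive preimages inside the path connected sets $\pi^{-1}(U_i)$. As each $U_i$ is
contractible, the resulting loop projects to a loop homotopic to the given one.

It remains to find a meridian whose image in $\M_d$ is null-homotopic. Consider
\[
F_\lambda=(\lambda X^d+Y^d,\ X^{d-1}Y),\qquad|\lambda|\leq1.
\]
By multiplicativity of the resultant, $\Res(P,X^{d-1}Y)=\pm P(0,1)^{d-1}P(1,0)$ for any
form $P$ of degree $d$. Thus $\Res(F_\lambda)=\pm\lambda$, and the circle $|\lambda|=1$ is a
meridian. The rational map defined by $F_\lambda$ is $\lambda z+z^{1-d}$. Conjugation by
$z\mapsto az$ has the effect
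\[
\lambda z+z^{1-d}\ \longmapsto\ \lambda z+a^dz^{1-d},\qquad\qquad
z^d\ \longmapsto\ a^{1-d}z^d.
\]
For $f\in\Rat_d$, let $\gamma_f$ be the loop $\lambda\mapsto\langle\lambda f\rangle$,
$|\lambda|=1$, in $\M_d$. The first formula with $a^d=\lambda$ shows that the image of our
meridian is $\gamma_f$ for $f=z+z^{1-d}$. The second shows that $\gamma_f$ is constant for
$f=z^d$. Since $\Rat_d$ is path connected, these two loops are freely homotopic.
\end{proof}

\begin{remark}\label{correction}
We explain the disagreement with \cite[Theorem 1.2]{BFN} for odd $d$. Let $\mu_n$ be the
group of $n^{\rm th}$ roots of unity. Let $\Lambda\subset\mu_{2d}$ be the set of those
$\lambda$ for which $\lambda(A\cdot F)=F$ for some $A\in\mathrm{SL}_2(\C)$ and some $F$ of
resultant $1$. In \cite[\S4]{BFN} the group $\pi_1(\M_d)$ is identified with
$\mu_{2d}/\langle\Lambda\rangle$. It is shown there that $\Lambda$ contains a generator of
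$\mu_d$ and does not contain $e^{\pi i/d}$, and it is concluded that
$\langle\Lambda\rangle=\mu_d$. But $\Lambda$ is not a subgroup. If $F=(X^d,Y^d)$ and
$A=\mathrm{diag}(a,a^{-1})$ with $a^{d-1}=-1$, then
\[
A\cdot F=(a^{1-d}X^d,\ a^{d-1}Y^d)=-F.
\]
So $-1\in\Lambda$. For odd $d$, the element $-1$ and the subgroup $\mu_d$ generate
$\mu_{2d}$, and the method of \cite{BFN} then also yields the trivial group. This sign
already appears in the work of Miasnikov, Stout and Williams \cite{MSW}, who prove that the
Picard group of $\M_d$ is trivial for every $d\geq2$.
\end{remark}

\end{document}
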